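\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Group Strategy-Proof Allocation under Cardinal Utilities]
{Group Strategy-Proof Allocation of Divisible Goods under Cardinal Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a mechanism without money for allocating divisible goods, or
lotteries over indivisible ones, among unit-demand agents with cardinal
utilities. It is group strategy-proof against coalitions of every size,
envy-free, time efficient, and within a factor $2+\eps$ of Pareto efficiency
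and of the maximum Nash welfare, even under submodular supply constraints. It
may leave demand unmet. If a fraction $\delta$ of the supply is spare, all
demand can be met and the factor becomes $(2+\eps)/\delta$. If none is spare,
every anonymous group strategy-proof mechanism that meets all demand trades
along a single line, and loses a factor linear in the number of goods.
\end{abstract}

\maketitle

\section{Introduction}

A mechanism that allocates goods without money should be efficient, fair, and
immune to manipulation. Zhou~\cite{Zhou} showed that these goals conflict when
agents have von Neumann--Morgenstern utilities. Schulman and
Vazirani~\cite{SV} showed that the conflict disappears under lexicographic
preferences. Their Synchronized Greedy (SG) mechanism, which generalizes
Probabilistic Serial (PS)~\cite{BM}, is Pareto efficient, envy-free and fast.
If each good is plentiful enough to fill any one agent's demand, SG is
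strategy-proof. It also resists any coalition whose combined demand is that
small. Their main open problem asks for approximate versions of these
properties when preferences are given by utility functions.

Later work has obtained approximate efficiency together with envy-freeness or
with individual truthfulness; see Section~\ref{sec:lit}. Resistance to
coalitions looks much harder. With cardinal utilities, an agent who is nearly
indifferent between two goods can give one of them up at almost no cost, and
so do a large favor to someone else. Two such agents can exchange favors. Even
random priority is manipulable by groups~\cite{Bade}.

Our main result is that resistance to all coalitions, together with exact
envy-freeness, costs at most a factor $2+\eps$ in efficiency. The mechanism,
which we call the \emph{Ticket Market (TM) mechanism}, has two parts. Almost
all of the supply is allocated at the least equilibrium prices of an artificial
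market. In this market a lie may help other agents, but some liar always fails
to gain. The remaining sliver of supply pays a bonus that makes every lie
strictly costly, so that this liar loses.

\subsection*{Parameters of the problem}
There are $n$ agents, each with a demand of one unit, and $m$ divisible goods.
For $y\in\R_+^m$ and $T\subseteq[m]$ write $y(T)=\sum_{j\in T}y_j$ and
$|y|=y([m])$. The vector of total consumption must lie in a polytope $Q$ of
one of two kinds.
\begin{itemize}
\item \emph{Ordinary supplies:} $Q=\{y: 0\le y\le q\}$, where all $q_j\ge1$.
This is the hypothesis under which SG is strategy-proof. The random assignment
problem is the case in which all $q_j=1$.
\item \emph{Submodular supplies}~\cite{FSZ,GTV}:
$Q=Q(\rho)=\{y\ge0: y(T)\le\rho(T)\text{ for all }T\}$, where all
$\rho(\{j\})\ge1$. Here $\rho$ is a \emph{rank function}: it is
integer-valued, monotone and submodular, and $\rho(\emptyset)=0$. It is given
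by a value oracle. Nested quotas on groups of goods are an example.
\end{itemize}
An \emph{allocation} gives each agent $i$ a \emph{share} $x_i\in\R^m_+$, with
$|x_i|\le1$ and $\sum_ix_i\in Q$. It is \emph{full} if all $|x_i|=1$. When
supplies are integral, an allocation can be implemented as a lottery over
assignments of indivisible goods.

\subsection*{Preferences and properties}
Agent $i$ has a private valuation $v_i\in\R_+^m$ and utility $v_i\cdot x_i$. A
mechanism maps bids, which are reported valuations, to allocations. It is
\emph{envy-free} if $v_i\cdot x_i\ge v_i\cdot x_{i'}$ for all $i,i'$ under
truthful bids. It is \emph{group strategy-proof} if, whatever the other agents
bid, no coalition can misreport so that none of its members loses and at least
one gains. This is the strong form of the property, and the one used
in~\cite{SV}.

Let $A=\{i:v_i\ne0\}$. A mechanism is \emph{$\alpha$-efficient} if its
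allocation $x$ under truthful bids gives positive utility to every agent of
$A$, and
\[
 \sum_{i\in A}\frac{v_i\cdot y_i}{v_i\cdot x_i}\le\alpha|A|
 \qquad\text{for every allocation }y.
\]
In particular, no allocation multiplies the utility of every agent of $A$ by
more than $\alpha$. By the inequality of arithmetic and geometric means, $x$
is also within a factor $\alpha$ of the maximum \emph{Nash welfare}, the
geometric mean of these utilities.

\subsection{Our results}
Fix a rational $\eps>0$.
\begin{itemize}
\item The TM mechanism is group strategy-proof, envy-free and
$(2+\eps)$-efficient, and runs in polynomial time. This holds for both kinds
of supplies (Theorems~\ref{thm:eff}, \ref{thm:gsp}, \ref{thm:ef}
and~\ref{thm:time}).
\item The model of~\cite{SV} requires full allocations. If a fraction
$\delta>0$ of the supply is spare, a variant of TM produces full allocations
and has the same properties, with the factor $(2+\eps)/\delta$
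(Theorem~\ref{thm:full}).
\item SG is also \emph{anonymous}: permuting the bids permutes the shares. If
supply equals demand and $m\ge5$, an anonymous group strategy-proof mechanism
with full allocations can depart from equal division in only one fixed
direction (Theorem~\ref{thm:line}). In the random assignment problem with $n$
goods, there is then a profile at which all utilities can be multiplied by
$n/4$. Equal division itself loses only a factor $n$.
\item Anonymity cannot be omitted from the last statement. Without it, a
constant fraction of the maximum Nash welfare is attainable
(Theorem~\ref{thm:serial}).
\end{itemize}
The first two items answer the question of~\cite{SV} affirmatively when demand
may go unmet or a constant fraction of the supply is spare. The third shows
that the entire list of properties of SG cannot be kept in every market, even
if efficiency is relaxed by a nearly trivial factor. The cases that remain
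open are listed in Section~\ref{sec:disc}.

\subsection{Literature}\label{sec:lit}
The pseudo-market of Hylland and Zeckhauser~\cite{HZ} is efficient and
envy-free, but manipulable. Under cardinal utilities PS is manipulable too,
and can lose a factor $\Omega(\log n)$~\cite{ILWM}. Garg, Tao and
V\'egh~\cite{GTV} show that it loses at most $\ln n+1$, also with submodular
supplies. Setting incentives aside, they compute envy-free allocations that
lose about $e^{1/e}$.

The closest work is that of Cole, Gkatzelis and Goel~\cite{CGG}, who use
discarded goods in place of payments. Their Partial Allocation mechanism is
strategy-proof and gives each agent a $1/e$ fraction of her utility at the Nash
optimum. It is envy-free for additive utilities with no limit on demand. It is
not group strategy-proof (Example~\ref{ex:bonus}). Abebe, Cole, Gkatzelis and
Hartline~\cite{ACGH} use it to obtain a strategy-proof mechanism with full
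allocations and a per-agent factor $2^{O(\sqrt{\log n})}$. We know of no
earlier group strategy-proof and envy-free mechanism for these utilities with
a nontrivial worst-case efficiency guarantee.

Our ingredients have the following sources. When all $q_j=1$, the market in TM
is the second mechanism of~\cite{CGG}, Strong Demand Matching. That mechanism
was designed for markets in which every good has a high price, and its
guarantee in~\cite{CGG} deteriorates when some good is cheap. We show that
unit demands remove this restriction, and we extend the market to submodular
supplies. That a coalition cannot make \emph{all} its members better off at
least equilibrium prices goes back to Demange and Gale~\cite{DG}; see
also~\cite{HK}. Lemma~\ref{lem:key} is a form of their principle, proved here
with a potential function of the kind used in ascending
auctions~\cite{Ausubel}. The bonus is Brier's quadratic scoring
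rule~\cite{Brier}. Adding a strictly truthful component to a mechanism is an
idea found in~\cite{NST}.

On the negative side, Bade~\cite{Bade} shows that no group strategy-proof
random matching mechanism treats equals equally and is ex post efficient.
Barber\`a and Jackson~\cite{BJ} show that in classical exchange economies,
strategy-proofness and anonymity, with further conditions, force trade in fixed
proportions. Theorem~\ref{thm:line} is a counterpart for linear utilities, and
it excludes approximate efficiency as well. Its proof uses the posted-price
representation of bilateral trade of Hagerty and Rogerson~\cite{HR}, which we
derive in the form that we need.

\section{The Ticket Market Mechanism}\label{sec:mech}

Each agent bids a vector $w_i\in\R_+^m$. She is \emph{active} if $w_i\neq0$,
and $A$ denotes the set of active agents. The mechanism first scales each
active bid to have sum $1$. (The conditions below do not depend on this
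scaling, which only ensures that proportional bids are treated identically.)

Each good $j$ will have a price $P_j\ge1$. A \emph{ticket} for $j$ entitles its
holder to the quantity $1/P_j$ of that good, and every active agent receives
one ticket. No payments are made.

\subsection{The market}
Tickets are issued by fictitious sellers. Seller $k$ has a reserve price
$a_k\ge1$ and a rank function $\rho_k$, and may issue any integer vector of
tickets in $Q(\rho_k)$.
\begin{itemize}
\item With ordinary supplies, each good $j$ has $n+1$ sellers. The $l$th of
them can issue one ticket for $j$, and has reserve price $\max(1,l/q_j)$.
\item With submodular supplies, there are $n+1$ sellers in all. Seller $k$ has
$a_k=k$ and $\rho_k=\rho$.
\end{itemize}
An \emph{equilibrium} consists of prices $P\in[1,\infty)^m$, a map
$\mu:A\to[m]$, and integer vectors $u^k\in Q(\rho_k)$, such that:
\begin{itemize}
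\item[(E1)] $\mu(i)$ is a \emph{best good} for $i$, meaning that it maximizes
$w_{ij}/P_j$;
\item[(E2)] $u^k$ maximizes $\sum_ju_j\log(P_j/a_k)$ over $u\in Q(\rho_k)$;
\item[(E3)] the number $n_j=|\mu^{-1}(j)|$ equals $\sum_ku^k_j$ for every $j$.
\end{itemize}

We use two theorems of Edmonds~\cite{Edmonds}; see also~\cite{Schrijver}.
First, the intersection of two polytopes of the form $Q(\rho)$ has integer
vertices. Second, a linear function $c\cdot u$ is maximized over $Q(\rho)$ by
the \emph{greedy vector}. To define it, order the goods by decreasing $c_j$,
breaking ties by index, and let $B_j$ be the set of goods preceding $j$. Put
$u_j=\rho(B_j\cup\{j\})-\rho(B_j)$ if $c_j>0$, and $u_j=0$ otherwise. The
maximum is $\int_0^\infty\rho(\{c>t\})\,dt$, so every maximizer $u$ satisfies
\begin{equation}\label{eq:tight}
 u_j=0\ \text{ if }c_j<0,\qquad
 u(\{c>t\})=\rho(\{c>t\})\ \text{ for all }t\ge0 .
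\end{equation}

To find an equilibrium, consider the following linear program. It has a
variable $\xi_{ijk}\ge0$ for each agent $i$, good $j$ with $w_{ij}>0$, and
seller $k$.
\begin{align}
\text{Maximize}\quad&\sum_{i,j,k}\xi_{ijk}\log(w_{ij}/a_k)\label{eq:lp}\\
\text{subject to}\quad&\sum_{j,k}\xi_{ijk}=1\ \text{ for }i\in A,\qquad
 \Big(\sum_i\xi_{ijk}\Big)_{j\in[m]}\in Q(\rho_k)\ \text{ for all }k.\notag
\end{align}
The program is feasible, since the agents can be served by distinct sellers.
Its feasible region is a face of an intersection as above, so it has an integer
optimum, which we write as $(\mu,u)$.

Equivalently, each agent chooses a fractional ticket, each seller chooses a
vector of $Q(\rho_k)$, and the only constraint linking these choices is (E3).
Attaching multipliers $p_j$ to (E3), linear programming duality shows that the
optimum of \eqref{eq:lp} is the minimum over $p\in\R^m$ of
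\begin{equation}\label{eq:L}
 L(p)=\sum_{i\in A}\max_j(\log w_{ij}-p_j)
 +\sum_k\ \max_{u\in Q(\rho_k)}\sum_ju_j(p_j-\log a_k).
\end{equation}
Raising a negative $p_j$ to $0$ does not increase the first sum or change the
second. So there is a nonnegative minimizer. Choose one with the least sum of
coordinates, and put $P_j=e^{p_j}$. By complementary slackness, $P$ and any
integer optimum $(\mu,u)$ form an equilibrium. We call $P$ the \emph{least
prices}; Lemma~\ref{lem:key} will justify the name. The mechanism selects
$(\mu,u)$ by any fixed deterministic rule.

\subsection{The bonus and the allocation}
For $w\in\R_+^m\setminus\{0\}$ let $\hat w=w/|w|$, and define
\[
 s(w)_j=\begin{cases}2\hat w_j+1-\|\hat w\|_2^2&\text{if }w_j>0,\\
 0&\text{if }w_j=0.\end{cases}
\]
Let $s(0)=0$. All coordinates of $s(w)$ lie in $[0,2]$.

\begin{lemma}\label{lem:bonus}
If $w\ne0$ and $w'$ is not a positive multiple of $w$, then
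$w\cdot s(w')<w\cdot s(w)$.
\end{lemma}
\begin{proof}
We have $\hat w\cdot s(w)=1+\|\hat w\|_2^2>0$, which settles the case $w'=0$.
Otherwise
\[
 \hat w\cdot s(w')\le2\hat w\cdot\hat w'+1-\|\hat w'\|_2^2
 =1+\|\hat w\|_2^2-\|\hat w-\hat w'\|_2^2.\qedhere
\]
\end{proof}

Let $\theta=\eps/(2+\eps)$, so that $2/(1-\theta)=2+\eps$, and let $e_j$ be the
$j$th unit vector. The TM mechanism gives each active agent the share
\begin{equation}\label{eq:share}
 z_i=(1-\theta)\,\frac{e_{\mu(i)}}{P_{\mu(i)}}+\theta\,\frac{s(w_i)}{2nm},
\end{equation}
and gives $z_i=0$ to the others. Note that $z_i$ contains only goods with
$w_{ij}>0$.

\section{Properties of the Ticket Market Mechanism}

Write $g_i=\max_jw_{ij}/P_j$ for the value of agent $i$'s ticket.

\subsection{Feasibility and Efficiency}
The reserve prices are high enough that all tickets can be honored, and low
enough that prices stay small on average.

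\begin{lemma}\label{lem:prices}
In every equilibrium:
\begin{itemize}
\item[(a)] the vector $(n_j/P_j)_{j\in[m]}$ lies in $Q$;
\item[(b)] $\sum_j(P_j-1)Y_j\le|A|$ for every $Y\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Ordinary supplies.} The $l$th seller of $j$ issues a ticket only if
$l\le q_jP_j$, which gives (a). One of the first $n_j+1$ sellers of $j$ issues
no ticket, so his reserve price is at least $P_j$. If $P_j>1$, this implies
$q_jP_j\le n_j+1$. Hence
\begin{equation}\label{eq:ord}
 \sum_j(P_j-1)Y_j\le\sum_{j:P_j>1}(n_j+1-q_j)\le|A|.
\end{equation}

\emph{Submodular supplies.} Fix $T\subseteq[m]$ and a value $t$ taken by the
prices. Let $H=\{P>t\}$ and $T_t=T\cap\{P=t\}$. By \eqref{eq:tight}, only
sellers $k\le t$ issue tickets for $T_t$, and each of them has
$u^k(H)=\rho(H)$. For such a seller, submodularity gives
\[
 u^k(T_t)\le\rho(H\cup T_t)-\rho(H)
 \le\rho(T\cap\{P\ge t\})-\rho(T\cap\{P>t\}).
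\]
There are at most $t$ such sellers, so the right side also bounds
$\sum_{j\in T_t}n_j/P_j$. Summing over $t$ gives
$\sum_{j\in T}n_j/P_j\le\rho(T)$, which is (a).

Again by \eqref{eq:tight}, seller $k$ issues at least $\rho(\{P>k\})$ tickets.
These integers are nonincreasing in $k$, and only $|A|\le n$ tickets are
issued. So $\rho(\{P>n+1\})=0$, and
\[
 \sum_j(P_j-1)Y_j=\int_1^\infty Y(\{P>t\})\,dt
 \le\sum_{k=1}^{n}\rho(\{P>k\})\le|A|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:eff}
The TM mechanism produces an allocation, and is $(2+\eps)$-efficient.
\end{theorem}
\begin{proof}
The vector $\sum_is(w_i)/(2nm)$ has sum at most $1$. It therefore lies in $Q$,
which is convex and contains $0$ and all the $e_j$. Together with
Lemma~\ref{lem:prices}(a), this gives $\sum_iz_i\in Q$. Clearly $|z_i|\le1$.

Let $y$ be any allocation and put $\lambda_i=1+\sum_j(P_j-1)y_{ij}$. Since
$w_{ij}\le g_iP_j$ and $|y_i|\le1$, we have $w_i\cdot y_i\le g_i\lambda_i$.
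Also $w_i\cdot z_i\ge(1-\theta)g_i>0$ for $i\in A$. Using
Lemma~\ref{lem:prices}(b), we obtain
\begin{equation}\label{eq:ratio}
 \frac{w_i\cdot y_i}{w_i\cdot z_i}\le\frac{\lambda_i}{1-\theta},\qquad
 \lambda_i\ge1,\qquad \sum_{i\in A}\lambda_i\le2|A|.
\end{equation}
The theorem follows by summing over $A$.
\end{proof}

\subsection{Group Strategy-Proofness}
The next lemma says that a set of prices can fall only if some agent who wants
one of those goods stays away from all of them.

\begin{lemma}\label{lem:key}
Let $P$ be the least prices for the bids $w$, and let $(P',\mu',u')$ be any
equilibrium for any bids $w'$. Suppose that $T=\{j:P'_j<P_j\}$ is nonempty.
Let $N$ be the set of agents who are active under $w$ and have, under $w$ and
$P$, a best good in $T$. Then some agent of $N$ holds no ticket for a good of
$T$ under $\mu'$.
\end{lemma}
\begin{proof}
It suffices to show that $|N|>\sum_ku'^k(T)$. Let $p=\log P$ and $p'=\log P'$.
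For small $\eta>0$ put
\[
 p^-=p-\eta\one_T,\qquad p^+=p'+\eta\one_T .
\]
Then $p^-\ge0$. Moreover $p^-\ge p^+$ on $T$, and $p^-\le p^+$ outside $T$.
Let $u^{k,-}$ and $u^{k,+}$ be seller $k$'s greedy vectors for his objective in
\eqref{eq:L} at $p^-$ and at $p^+$.

Compare $L(p^-)$ with $L(p)$, for the bids $w$. For small $\eta$, the first sum
in \eqref{eq:L} is larger at $p^-$ by exactly $\eta|N|$. Seller $k$'s term is
smaller at $p^-$ by at least $\eta\,u^{k,-}(T)$, because he could also choose
$u^{k,-}$ at $p$. By the choice of $p$, the vector $p^-$ is not a minimizer.
Hence
\begin{equation}\label{eq:count}
 |N|>\sum_ku^{k,-}(T).
\end{equation}

We finish by showing that $u^{k,-}(T)\ge u^{k,+}(T)\ge u'^k(T)$ for each $k$.
The second inequality is obtained by adding the inequality expressing that
$u^{k,+}$ is at least as good as $u'^k$ at $p^+$ to the inequality expressing
the reverse at $p'$.

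For the first, pass from $p^+$ to $p^-$ in two steps and follow the greedy
vector. Begin by lowering the prices outside $T$. For each $j\in T$ the set
$B_j$ can only shrink, so by submodularity the coordinates in $T$ do not
decrease. Then raise the prices in $T$. For each $j\notin T$ the set $B_j$ can
only grow, so the coordinates outside $T$ do not increase. The sum of all
coordinates is the rank of the set of goods priced above $a_k$, and this does
not decrease. So the sum over $T$ does not decrease in either step.
\end{proof}

In the situation of the lemma, every agent of $N$ has, under $w$ and $P'$, all
of her best goods in $T$. Taking $w'=w$ and using (E1), we see that $P\le P'$
for every equilibrium price vector $P'$ of the same bids.

Call an agent a \emph{liar} if her valuation is nonzero and her bid is not a
positive multiple of it.

\begin{theorem}\label{thm:gsp}
Compare any bids in the TM mechanism with the truthful bids. If there is a
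liar, then some liar is strictly worse off. If there is none, then nobody is
better off. In particular, TM is group strategy-proof.
\end{theorem}
\begin{proof}
Let $w$ be the valuations and $w'$ the bids, with least prices $P$ and $P'$.
Let $g_i$ refer to $w$ and $P$, and let $T=\{P'<P\}$.

Suppose $T$ is empty. Then no ticket at the prices $P'$ is worth more than
$g_i$ to agent $i$. By Lemma~\ref{lem:bonus}, nobody's bonus improves and every
liar's bonus gets strictly worse. So nobody gains, and every liar loses.

Suppose $T$ is nonempty, and let $i$ be the agent given by Lemma~\ref{lem:key}.
All her true best goods at $P'$ lie in $T$, yet she holds no ticket for $T$. By
(E1), she is a liar. Her ticket, if she has one, is for a good whose price has
not fallen, so it is worth at most $g_i$ to her. Her bonus is strictly worse.
So she loses.

For the last assertion, treat the bids of the agents outside a coalition as
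their valuations. Every liar then belongs to the coalition.
\end{proof}

\subsection{Envy-Freeness}
\begin{theorem}\label{thm:ef}
The TM mechanism is envy-free.
\end{theorem}
\begin{proof}
By (E1), no agent prefers another's ticket. By Lemma~\ref{lem:bonus}, no agent
prefers another's bonus.
\end{proof}

\subsection{Running Time}
\begin{theorem}\label{thm:time}
For rational data, the TM allocation can be computed exactly in polynomial
time.
\end{theorem}
\begin{proof}
Finding an integer optimum of \eqref{eq:lp} is a weighted matroid intersection
problem on the triples $(i,j,k)$. One matroid allows one triple per agent. The
other requires each seller's ticket counts to lie in $Q(\rho_k)$, which can be
tested by submodular minimization. The augmenting path algorithm solves this
problem in strongly polynomial time, and only compares signed sums of
polynomially many input weights~\cite{Schrijver}. We run it exactly by
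multiplying and dividing the rationals $w_{ij}/a_k$.

Given $(\mu,u)$, the least prices are the least $P\ge\one$ satisfying (E1) and
(E2). By the exchange criterion for matroids, (E2) holds if and only if seller
$k$ cannot improve by adding, removing or exchanging a single ticket. So there
are polynomially many conditions, and each bounds a price or a ratio of two
prices. The least solution of such a system is found by the Bellman--Ford
algorithm, again in multiplicative form.
\end{proof}

\subsection{Necessity of the Bonus and of Tie-Breaking}
In the following examples all $q_j=1$.

\begin{example}\label{ex:bonus}
The market alone is not group strategy-proof. Let $v_1=(3,1)$ and
$v_2=(3/2,1)$. The least prices are $(3/2,1)$, and the tickets give the shares
$(2/3,0)$ and $(0,1)$. If agent $2$ bids $(0,1)$, her share is unchanged and
agent $1$ gets $(1,0)$. Partial Allocation with unit demands produces the same
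two allocations.
\end{example}

\begin{example}\label{ex:ties}
Agents with the same valuation have the same utility in TM, but may get
different shares. This cannot be repaired by averaging over $\mu$. Let
$v_1=v_2=(3/2,1)$, so that each ticket is worth $1$. If both agents bid
$(1,1)$, the prices fall to $(1,1)$, and the average ticket is worth $5/4$ to
each. For small $\eps$ this outweighs the loss of bonus.
\end{example}

\begin{example}
The constant $2$ is tight for TM. Let $m=n$, and let all agents value the last
good at $1$ and the others at $2-\eta$. These values are also the least prices,
so each ticket is worth $1$. Equal division is worth nearly $2$ when $n$ is
large and $\eta$ is small.
\end{example}

\subsection{Small Supplies and Unequal Demands}
The hypothesis $q_j\ge1$ is not needed for incentives or envy-freeness. If it
fails, multiply the bonus by $\min_jq_j$. By \eqref{eq:ord}, the number $2$ in
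\eqref{eq:ratio} then becomes $2+\sum_j\max(0,1-q_j)/|A|$.

If the agents have publicly known demands $r_i\in(0,1]$, as in~\cite{SV}, give
agent $i$ the share $r_iz_i$. This is group strategy-proof, and envy-free per
unit of demand. In the proof of Theorem~\ref{thm:eff}, take
$\lambda_i=r_i+\sum_j(P_j-1)y_{ij}$. The $r$-weighted average of the utility
ratios is then at most $(1+1/\bar r)/(1-\theta)$, where $\bar r$ is the mean
demand of the active agents.

\section{Full Allocations with Spare Supply}

Fix $f\in\R^m_+$ with $|f|=1$, and $\delta\in(0,1]$. Given bids $v_i$, put
\[
 b_i=v_i\cdot f,\qquad w_{ij}=\max(0,\,v_{ij}-b_i).
\]
Run TM on $w$ to obtain $z$, and define the \emph{padded shares}
\begin{equation}\label{eq:pad}
 x_i=\delta z_i+(1-\delta|z_i|)f .
\end{equation}
They are nonnegative and have $|x_i|=1$.

\begin{lemma}\label{lem:pad}
The padded shares are envy-free and satisfy the conclusions of
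Theorem~\ref{thm:gsp}, with liars defined in terms of the vectors $w_i$. For
every allocation $y$, the average of $v_i\cdot y_i/v_i\cdot x_i$ over the
agents with $v_i\ne0$ is at most $(2+\eps)/\delta$.
\end{lemma}
\begin{proof}
If any vector $z'\ge0$ is padded, its value to agent $i$ is
\[
 b_i+\delta\sum_j(v_{ij}-b_i)z'_j\le b_i+\delta\,w_i\cdot z'.
\]
Equality holds for her own truthful share $z_i$, which contains only goods with
$w_{ij}>0$. So if $z'$ is no better, or strictly worse, than $z_i$ under $w_i$,
then the same is true of the padded shares under $v_i$. This transfers
Theorems~\ref{thm:gsp} and~\ref{thm:ef}.

Next, $v_i\cdot y_i\le b_i+w_i\cdot y_i$. If $w_i=0$ and $v_i\neq0$, then
$b_i>0$ and agent $i$'s ratio is at most $1$. If $w_i\ne0$, then by
\eqref{eq:ratio} her ratio is at most
\[
 \frac{b_i+w_i\cdot y_i}{b_i+\delta\,w_i\cdot z_i}
 \le\frac{\lambda_i}{\delta(1-\theta)}.
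\]
Now sum, using $\sum_{i\in A}\lambda_i\le2|A|$.
\end{proof}

Say that \emph{a fraction $\delta$ of the supply is spare} if
$nf\in(1-\delta)Q$ for some $f$ with $|f|=1$. With ordinary supplies one may
take $f=q/|q|$ and $\delta=1-n/|q|$.

\begin{theorem}\label{thm:full}
If a fraction $\delta>0$ of the supply is spare, there is a polynomial time
mechanism with full allocations that is group strategy-proof, envy-free and
$(2+\eps)/\delta$-efficient.
\end{theorem}
\begin{proof}
Choose $f$ independently of the bids, for instance by scaling a vector of $Q$
with maximum sum. The padded shares satisfy
\[
 \sum_ix_i\le\delta\sum_iz_i+nf\in\delta Q+(1-\delta)Q=Q,
\]
so they form a full allocation. Apply Lemma~\ref{lem:pad} and
Theorem~\ref{thm:time}.
\end{proof}

\section{Full Allocations without Spare Supply}

In this section supplies are ordinary, $|q|=n$, and all allocations are full.
We admit only \emph{nonconstant} valuations, so that no agent is indifferent
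among all goods. The negative result therefore does not depend on such agents.
Its proof applies unchanged if they are admitted.

\subsection{Anonymous Mechanisms Trade along a Line}

\begin{theorem}\label{thm:line}
Let $m\ge5$. For every anonymous group strategy-proof mechanism there is a
vector $d\in\R^m$, with $\sum_jd_j=0$, such that every share at every profile
has the form $q/n+td$ with $t\in\R$.
\end{theorem}

Call $X_i=x_i-q/n$ the \emph{trade} of agent $i$. Trades lie in the space
$V=\{d:\sum_jd_j=0\}$, of dimension $m-1$, and $\sum_iX_i=0$. Every nonzero
linear functional $\phi$ on $V$ is induced by a nonconstant valuation. We fix
one such valuation for each $\phi$, and speak of bidding $\phi$. The
\emph{gain} of an agent with this valuation is $\phi(X_i)$.

Let $S$ be a nonempty proper subset of the agents. Suppose that the members of
$S$ make a common bid, and so do the others. By anonymity, for some $Z\in V$,
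the former each trade $Z/|S|$ and the latter each trade $-Z/(n-|S|)$. If the
two bids coincide, then $Z=0$. Let $\mathcal Z_S$ be the set of all vectors $Z$
that arise in this way, and let $\ell_S$ be its span.

\begin{lemma}\label{lem:two}
$\dim\ell_S\le1$.
\end{lemma}
\begin{proof}
Suppose that $Z_0,Z_1\in\mathcal Z_S$ are linearly independent. Choose
functionals $\alpha,\beta$ with
\[
 \alpha(Z_0)=\alpha(Z_1)=1,\qquad\beta(Z_0)=0,\qquad\beta(Z_1)=1.
\]
Put $\phi_t=t\alpha-\beta$, which is nonzero for all real $t$. Let $Z(t,c)$ be
the outcome when $S$ bids $\phi_t$ and the others bid $\phi_c$, and put
\[
 a(t,c)=\alpha(Z(t,c)),\qquad U(t,c)=\phi_t(Z(t,c)),\qquad
 W(t,c)=-\phi_c(Z(t,c)).
\]
Thus $U$ and $W$ are the total gains of the two groups. One may view $S$ as a
buyer with value $t$ and the others as a seller with cost $c$.

We first show that they trade as under a mixture of posted prices. Since $S$
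cannot profit from a common misreport,
$U(t,c)\ge U(t',c)+(t-t')a(t',c)$. So $U(\cdot,c)$ is convex with subgradient
$a(\cdot,c)$. Likewise $W(t,\cdot)$ is convex with subgradient $-a(t,\cdot)$.
The bounded function $a$ is therefore nondecreasing in $t$ and nonincreasing in
$c$, and hence measurable. As $U$ and $W$ vanish when $t=c$, for $t>c$ we have
\begin{equation}\label{eq:env}
 (t-c)\,a(t,c)=U(t,c)+W(t,c)
 =\int_c^ta(\tau,c)\,d\tau+\int_c^ta(t,\tau)\,d\tau .
\end{equation}
Apply $\partial_t\partial_c$ in the sense of distributions. The left side
becomes $(t-c)\partial_t\partial_ca+\partial_ca-\partial_ta$, and the right
side becomes $\partial_ca-\partial_ta$. So $\partial_t\partial_ca=0$ on the
half-plane $t>c$. Hence $a(t,c)=G(t)-H(c)$ almost everywhere there, and we may
take $G$ nondecreasing. Substituting in \eqref{eq:env} gives
$\int_c^t(G-H)=0$, so $G=H$ almost everywhere. Let $\nu$ be the locally finite
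measure $dG$. For almost all pairs $t>c$, which we call \emph{good} pairs,
\begin{equation}\label{eq:posted}
 a=\nu((c,t)),\qquad U=\int_{(c,t)}(t-\tau)\,d\nu(\tau),\qquad
 W=\int_{(c,t)}(\tau-c)\,d\nu(\tau).
\end{equation}

Next we claim that
\begin{equation}\label{eq:atom}
 \nu(\{\pi\})\ge\alpha(Y)\quad\text{whenever }Y\in\mathcal Z_S,\
 \alpha(Y)>0\text{ and }\pi=\beta(Y)/\alpha(Y).
\end{equation}
Take a good pair with $t-\pi$ and $\pi-c$ both in $(\eta,2\eta)$. Let $\kappa$
be the $\nu$-measure of $(\pi-2\eta,\pi+2\eta)\setminus\{\pi\}$. By
\eqref{eq:posted},
\[
 U\le(t-\pi)\big(\nu(\{\pi\})+4\kappa\big),\qquad
 W\le(\pi-c)\big(\nu(\{\pi\})+4\kappa\big).
\]
The coalition of all agents can obtain the outcome $Y$, whose total gains are
$(t-\pi)\alpha(Y)$ and $(\pi-c)\alpha(Y)$. They cannot all profit, so
$\nu(\{\pi\})+4\kappa\ge\alpha(Y)$. Letting $\eta\to0$ proves \eqref{eq:atom}.

Applied to $Z_0$ and $Z_1$, \eqref{eq:atom} shows that $\nu$ has atoms at $0$
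and $1$. Now take a good pair with $c<0$ and $t>1$, and let $Y=Z(t,c)$. By
\eqref{eq:posted}, $\alpha(Y)=\nu((c,t))>0$ and
$\beta(Y)=\int_{(c,t)}\tau\,d\nu(\tau)$. So the point $\pi$ in \eqref{eq:atom}
lies in $(c,t)$ and carries all of the measure of that interval. This
contradicts the presence of two atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By anonymity $\ell_S$ depends only on $|S|$, and we write it as $\ell_{|S|}$.
Let $h=\lfloor n/2\rfloor$. Let $X_1,\dots,X_n$ be the trades at an arbitrary
profile, and let $E$ be the span of these trades and $\ell_h$.

We first show that $\dim E\le2$. Otherwise there is a two-dimensional space
$\Phi$ of functionals that vanish on $\ell_h$, no nonzero member of which
vanishes on all the $X_i$. Consider the median of
$\phi(X_1),\dots,\phi(X_n)$, taken as the mean of the two middle values when
$n$ is even. It is a continuous odd function of $\phi$, so it vanishes at some
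point $\phi$ of the unit circle of $\Phi$. At most $h$ of the numbers
$\phi(X_i)$ are then positive, and at most $h$ are negative. So there is a set
$S$ of $h$ agents with $\phi(X_i)\ge0$ on $S$ and $\phi(X_i)\le0$ outside $S$.

Let the true valuations be $\phi$ on $S$ and $-\phi$ outside $S$. The truthful
trades lie in $\ell_h$, so all gains are zero. By bidding the profile that
produces $X$, the agents obtain the gains $|\phi(X_i)|$, which are not all
zero. This contradicts group strategy-proofness.

Now suppose that $X_i\notin\ell_1$ for some $i$. Choose $\phi$ vanishing on
$\ell_1$ with $\phi(X_i)>0$. Since $\dim(E+\ell_1)\le3<\dim V$, some
$\psi\neq0$ vanishes on $E+\ell_1$. Let agent $i$ have the valuation $\phi$ and
the others $\psi$. The truthful trades lie in $\ell_1$, so again all gains are
zero. Moving to $X$ helps agent $i$ and hurts nobody, a contradiction. So all
trades lie in $\ell_1$.
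\end{proof}

\begin{corol}\label{cor:loss}
Let $m\ge5$, and let each good have the same integer supply $n/m$. For every
anonymous group strategy-proof mechanism there is a profile at which each agent
has utility at most $2/m$, while another full allocation gives each agent at
least $1/2$.
\end{corol}
\begin{proof}
We find a set $B$ of at least $m/2$ goods, none of which is ever allocated to
an agent in a quantity above $2/m$. If $d=0$, take all goods. Otherwise let
$D=\max_j(-d_j)>0$, and choose the sign of $d$ so that $\max_jd_j\ge D$. Since
shares are nonnegative, $|t|D\le1/m$ in Theorem~\ref{thm:line}. So
$B=\{j:|d_j|\le D\}$ has the required property. Every good outside $B$ has
$d_j>D$, and the $d_j$ sum to zero. Hence there are fewer goods outside $B$
than goods with $d_j<0$, and the latter all belong to $B$.

Let each agent value one good of $B$ at $1$ and all other goods at $0$, with at
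most $2n/m$ agents per good. We can give each agent half a unit of her good,
and complete the allocation arbitrarily.
\end{proof}

\subsection{A Mechanism That Is Not Anonymous}
Without a fairness requirement, later agents can provide the spare supply for
earlier ones. The recursive halving below follows~\cite{ACGH}, except that the
groups are fixed rather than random.

\begin{theorem}\label{thm:serial}
On nonconstant valuations there is a group strategy-proof mechanism with full
allocations that obtains at least $1/192$ of the maximum Nash welfare.
\end{theorem}
\begin{proof}
Fix an order of the agents, and take $\eps=1$. At stage $t=1,2,\dots$ there
remain $N_t$ agents and a supply $c^t$ with $|c^t|=N_t$. Initially $N_1=n$ and
$c^1=q$. If $N_t=1$, the last agent forms the group $G_t$ and receives $c^t$.
Otherwise let $G_t$ consist of the next $\lfloor N_t/2\rfloor$ agents. Give
them the padded shares \eqref{eq:pad} with $f=c^t/N_t$ and $\delta=4^{-t}$,
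running TM for $G_t$ alone on the original supplies $q$.

We have $c^t\ge4^{1-t}q$ by induction, because stage $t$ consumes at most
$4^{-t}q+c^t/2\le3c^t/4$. So the result is a full allocation.

Each $f$ has full support, so every nonconstant valuation gives $w_i\neq0$. If
no stage has a liar, the allocation is the truthful one. Otherwise, consider
the first stage with a liar. It starts from the truthful supply, so by
Lemma~\ref{lem:pad} one of its liars loses. The mechanism is thus group
strategy-proof.

Let $y$ be any allocation. By Lemma~\ref{lem:pad}, the geometric mean of
$v_i\cdot y_i/v_i\cdot x_i$ over $G_t$ is at most $3\cdot4^t$. This also holds
for the last agent, who receives at least $4^{1-t}$ of every good. Since
$N_{t+1}\le2N_t/3$, we have $\sum_tt|G_t|=\sum_tN_t\le3n$. The geometric mean
over all agents is therefore at most $3\cdot4^3=192$.
\end{proof}

\section{Discussion}\label{sec:disc}

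The positive and negative results use different notions of fairness. TM is
envy-free but not anonymous (Example~\ref{ex:ties}), while
Theorem~\ref{thm:line} assumes anonymity. We do not know whether a group
strategy-proof and envy-free mechanism with full allocations can have bounded
loss when no supply is spare. We expect that it cannot, and that the dependence
on $\delta$ in Theorem~\ref{thm:full} is of the right order. We also do not
know whether an anonymous group strategy-proof mechanism can have bounded loss
when demand may go unmet.

Apart from its bonus, TM gives each agent a single good, so its guarantee
weakens when there are far more goods than agents and supplies are small.
Whether a constant factor is possible there is open, as is the corresponding
question for the Leontief bundles of~\cite{SV}. Finally, it would be
interesting to know whether the constant $2$ is optimal among all group
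strategy-proof and envy-free mechanisms.

\begin{thebibliography}{99}

\bibitem{ACGH} R.~Abebe, R.~Cole, V.~Gkatzelis and J.~D. Hartline.
A truthful cardinal mechanism for one-sided matching.
In \emph{Proc.\ SODA}, 2020. arXiv:1903.07797.

\bibitem{Ausubel} L.~M. Ausubel.
An efficient dynamic auction for heterogeneous commodities.
\emph{American Economic Review} 96 (2006), 602--629.

\bibitem{Bade} S.~Bade.
Fairness and group-strategyproofness clash in assignment problems.
\emph{Journal of Economic Theory} 165 (2016), 257--262.

\bibitem{BJ} S.~Barber\`a and M.~O. Jackson.
Strategy-proof exchange.
\emph{Econometrica} 63 (1995), 51--87.

\bibitem{BM} A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory} 100 (2001), 295--328.

\bibitem{Brier} G.~W. Brier.
Verification of forecasts expressed in terms of probability.
\emph{Monthly Weather Review} 78 (1950), 1--3.

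\bibitem{CGG} R.~Cole, V.~Gkatzelis and G.~Goel.
Mechanism design for fair division: allocating divisible items without
payments. In \emph{Proc.\ EC}, 2013. arXiv:1212.1522.

\bibitem{DG} G.~Demange and D.~Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica} 53 (1985), 873--888.

\bibitem{Edmonds} J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach,
1970, 69--87.

\bibitem{FSZ} S.~Fujishige, Y.~Sano and P.~Zhan.
The random assignment problem with submodular constraints on goods.
\emph{ACM Transactions on Economics and Computation} 6 (2018).

\bibitem{GTV} J.~Garg, Y.~Tao and L.~A. V\'egh.
Tight efficiency bounds for the probabilistic serial and related mechanisms.
arXiv:2507.03359.

\bibitem{HR} K.~M. Hagerty and W.~P. Rogerson.
Robust trading mechanisms.
\emph{Journal of Economic Theory} 42 (1987), 94--107.

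\bibitem{HK} J.~W. Hatfield and F.~Kojima.
Group incentive compatibility for matching with contracts.
\emph{Games and Economic Behavior} 67 (2009), 745--749.

\bibitem{HZ} A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
\emph{Journal of Political Economy} 87 (1979), 293--314.

\bibitem{ILWM} N.~Immorlica, B.~Lucier, G.~Weyl and J.~Mollner.
Approximate efficiency in matching markets.
In \emph{Proc.\ WINE}, 2017.

\bibitem{NST} K.~Nissim, R.~Smorodinsky and M.~Tennenholtz.
Approximately optimal mechanism design via differential privacy.
In \emph{Proc.\ ITCS}, 2012.

\bibitem{Schrijver} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003. Chapters 40--41 and 44--46.

\bibitem{SV} L.~J. Schulman and V.~V. Vazirani.
Allocation of divisible goods under lexicographic preferences.
In \emph{Proc.\ FSTTCS}, 2015. arXiv:1206.4366.

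\bibitem{Zhou} L.~Zhou.
On a conjecture by Gale about one-sided matching problems.
\emph{Journal of Economic Theory} 52 (1990), 123--135.

\end{thebibliography}
\end{document}
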